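\documentclass{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\title{Electromagnetic co-production by relativistic neutron stars and the Voyager plasma oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radiation co-produced with neutron star gravitational waves has been proposed as the source of the 3 kHz plasma oscillations seen by Voyager. The proposal rests on a plane wave estimate whose normalization is not fixed by the field equations, while existing calculations of photon creation by localized gravitational wave sources assume weak gravity. We calculate the vacuum co-production of a conducting star to all orders in its compactness, at leading order in the quadrupole amplitude and in the ratio of radius to wavelength. The spectrum and luminosity are found in closed form for mass and current quadrupoles. For a mountain beneath a fluid surface, and for a current quadrupole, the conversion efficiency depends only on the compactness and the frequency. The mountain efficiency is 3 to 13 times the weak field value. Even so, a source previously estimated to emit $10^{23}$ W at 3 kHz emits $6\times10^{-43}$ W in a continuum below 1.5 kHz. Vacuum co-production cannot supply the Voyager signal from any distance.
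\end{abstract}

\section{Introduction}

Voyager has recorded emissions at a few kHz since the 1980s \cite{Kurth}, and in the local interstellar medium (LISM) it observes plasma oscillation events (POE) near $3~{\rm kHz}$ \cite{Ocker}. Jones, Pradhan and Singleton \cite{JPS} suggest that these are driven by electromagnetic radiation produced in vacuum along with the gravitational waves (GW) of a neutron star (NS), a process they call co-production. They relate the two fluxes by $F_{em}=2h^2F_{gw}$ \cite{JGS}, where $h$ is the strain, and place the radiation at twice the GW frequency. For a GW luminosity of $10^{37}~{\rm W}$ at $1.5~{\rm kHz}$ they obtain an electromagnetic luminosity of $10^{23}~{\rm W}$, enough to match the Voyager intensity from $150~{\rm pc}$. That estimate treats the GW as a plane wave. Plane waves do not create particles \cite{Gibbons,Deser}, so the actual output has to be calculated from the field of a finite source.

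Several parts of this problem have been studied. In weak gravity the pair creation rate is an integral of the squared Weyl tensor \cite{ZS,GRT}, which can be expressed through the stress tensor of the source \cite{RT,FVZ}. Bialynicki-Birula and Bialynicka-Birula \cite{BB} estimated the photon pair emission of orbiting bodies, treating their dielectric and gravitational effects separately, and binaries were revisited in \cite{FVZ,Rahvar}. Blas and Oller \cite{BO} considered the fusion of two gravitons in a coherent wave. Del R\'io and L\'opez-Oliver \cite{dRLO} reached strong gravity numerically, for a scalar field and radial oscillations, which emit no GW. Emission by moving surfaces and by rotating anisotropic particles is known in flat spacetime \cite{MGK,Matos}. None of these calculations covers a GW source that is both strongly gravitating and opaque to kHz radiation, as a NS is.

We treat that case here. For a perfectly conducting star of mass $M$ and radius $R$, radiating quadrupole GW of angular frequency $\omega$, the ratio of the luminosities at leading order in $\omega R/c$ is
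\begin{equation}
\frac{\mathcal L_{em}}{\mathcal L_{gw}}=\frac{\mathcal F}{630\pi}\,\frac{G\hbar\omega^2}{c^5},
\label{main}
\end{equation}
where for a mass quadrupole and a current quadrupole, respectively,
\begin{equation}
\mathcal F_Q=\frac{93}{5}+20\left(\chi_E-\frac{11}{10}\right)^2+20\left(\chi_B-\frac{11}{10}\right)^2,
\qquad \mathcal F_S=27+10\chi_S^2 .
\label{F}
\end{equation}
The coefficients $\chi_E,\chi_B,\chi_S$ are elementary functions, given in \eqref{chiE}, \eqref{chiB} and \eqref{chiS} with no expansion in the compactness $C=GM/Rc^2$. The weak field theory of a transparent source is the special case in which all three vanish. We derive \eqref{main} and the associated spectrum in Sections \ref{amplitude}--\ref{spectrum}, and compare them with the Voyager detections in Section \ref{voyager}.

\section{Co-production amplitudes from neutron star sources}\label{amplitude}

We first explain why the plane wave calculation does not determine a luminosity. The field used in \cite{JPS} is the expansion of
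\[
\varphi=A\left[\left(1-h^2e^{2iku}\right)^{-1/2}-1\right],\qquad u=z-t,
\]
with $A=1$; the constant $A$ appears explicitly in Eq.~(14) of \cite{JMRS}. On a plane wave background, and in flat spacetime as well, every function of $u$ solves the wave equation. The amplitude and frequency of $\varphi$ are therefore a choice of incoming data. The source-free Maxwell equations are linear and homogeneous on any metric, so a mean field that vanishes initially vanishes at all times. What a time-dependent background can produce from the vacuum is photon pairs, as also emphasized in \cite{BO}.

We use $G=c=\hbar=1$, Heaviside--Lorentz fields and signature $(-,+,+,+)$. The star is a neutral perfect conductor. As in \cite{JPS}, the exterior contains no plasma or seed field. The exterior metric is Schwarzschild plus a linear outgoing $\ell=2$ perturbation $h_{\mu\nu}$, with trace-free mass and current moments $Q_{ij}e^{-i\omega t}+{\rm c.c.}$ and $S_{ij}e^{-i\omega t}+{\rm c.c.}$ The GW luminosity is \cite{Thorne}
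\begin{equation}
\mathcal L_{gw}=\frac25\,\omega^6|Q|^2+\frac{32}{45}\,\omega^6|S|^2,
\label{Lgw}
\end{equation}
where $|Q|^2=Q_{ij}Q_{ij}^*$. We take $\omega R\to0$ at fixed $C<1/2$. Frame dragging and flattening due to a spin of order $\omega$ vanish in this limit.

The perturbation also moves the surface to $r=R+\delta R$. The conductor condition, that the pullback of $F_{\mu\nu}$ to the world tube of the surface vanishes, does not involve the metric. We can therefore hold the surface at $r=R$ by a coordinate change generated by a radial vector $\zeta^\mu$ with $\zeta^r(R)=\delta R$, which adds $2\nabla_{(\mu}\zeta_{\nu)}$ to $h_{\mu\nu}$. The first order change in the Maxwell action is then $\int\sqrt{-g}\,T^{\mu\nu}(\frac12h_{\mu\nu}+\nabla_\mu\zeta_\nu)\,d^4x$. Since the electromagnetic stress tensor is conserved, the second term is a boundary term. Using $T^r{}_r=\frac12(B_\perp^2-E_r^2)$ on the conductor, the interaction Lagrangian is
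\begin{equation}
\delta L=\frac12\int_{r>R}T^{\mu\nu}h_{\mu\nu}\,r^2dr\,d\Omega+\frac{R^2}{2}\oint\delta R\left(E_r^2-B_\perp^2\right)d\Omega ,
\label{dL}
\end{equation}
where the fields are those measured by static observers and $\perp$ denotes the tangential part. Only the sum of the two terms is independent of coordinates, so the surface cannot be left out.

We define the amplitude for photons of frequencies $k_1,k_2$ by
\[
\langle 1,2|\textstyle\int\delta L\,dt\,|0\rangle=2\pi\delta(\omega-k_1-k_2)\,\mathcal M .
\]
The rate of pair production is
\begin{equation}
\Gamma=\frac12\sum_{\rm helicities}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6\,4k_1k_2}\,2\pi\delta(\omega-k_1-k_2)\,|\mathcal M|^2 .
\label{rate}
\end{equation}
In this normalization a free photon has $\langle\bm k|\bm E|0\rangle=-ik\,\bm e\,e^{ikt-i\bm k\cdot\bm x}$, with $\bm e$ a unit polarization vector. For $\bm B$ one replaces $\bm e$ by $\bm b=\hat{\bm k}\times\bm e$.

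We evaluate \eqref{dL} by matched asymptotic expansions \cite{Burke}, dividing the integral at a radius $\rho$ with $R\ll\rho\ll1/\omega$. Between $R$ and $1/\omega$ the perturbation is of size $|Q|/r^3$. Each logarithmic interval of $r$ thus contributes at most of order $\omega^2|Q|$ to $\mathcal M$, and we quote errors relative to this scale. The same estimates hold for $S$.

For $r<\rho$ we replace the perturbation and the photon modes by static solutions on Schwarzschild. The local error is $O(\omega r)$, which integrates to $O(\omega\rho)$. For $r>\rho$ we use flat spacetime and free photons. The local error is $O(R/r)$, which integrates to $O(R/\rho)$, apart from long range phases of order $\omega M$ times a logarithm. We use the Regge--Wheeler gauge inside and the Lorenz gauge outside. They have the same flat static limit, so the surface term from changing gauge at $\rho$ is also $O(\omega\rho)+O(R/\rho)$.

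The term common to both regions is the flat static quadrupole field multiplied by uniform $\bm E$ and $\bm B$. Its angular integral is zero, because $Q_{ij}n_in_j$ and $\bm n\times S\bm n$ average to zero over the radial direction $\bm n$. We may therefore extend the inner integral to infinity and the outer integral to the origin, doing the angular integrals first, without counting anything twice. This gives
\begin{equation}
\mathcal M=\mathcal M_{\rm out}+\mathcal M_{\rm in},
\label{split}
\end{equation}
and the choice $\rho=\sqrt{R/\omega}$ shows that the neglected terms vanish as $\omega R\to0$.

We now calculate the outer part. The trace-reversed perturbation has Fourier transform $16\pi\tau_{\mu\nu}/(q^2-\omega^2)$, where $\bm q=\bm k_1+\bm k_2$ and the conserved point source with the given moments is
\begin{equation}
\begin{aligned}
\tau^{00}&=-\tfrac12\,\bm q\cdot Q\bm q,\qquad
\tau^{0i}=-\tfrac12\,\omega\,(Q\bm q)_i+\tfrac13(\bm q\times S\bm q)_i,\\
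\tau^{ij}&=-\tfrac12\,\omega^2Q_{ij}+\tfrac23\,\omega\,q_a\epsilon_{ab(i}S_{j)b}.
\end{aligned}
\label{source}
\end{equation}
The moments are symmetric and trace-free, so this metric has no delta function at the origin. Its Fourier transform therefore agrees with the prescription of integrating over angles first. Since the Maxwell stress tensor is traceless,
\begin{equation}
\mathcal M_{\rm out}=\frac{8\pi\,\tau_{\mu\nu}t^{\mu\nu}}{q^2-\omega^2},\qquad t^{\mu\nu}=\langle1,2|T^{\mu\nu}(0)|0\rangle .
\label{Mout0}
\end{equation}

For equal helicities $\bm b_a=\mp i\bm e_a$ with a common sign, and $t^{\mu\nu}=0$. For opposite helicities we choose axes with
\[
\hat{\bm k}_{1,2}=(\pm\sin\beta,0,\cos\beta),\qquad
\bm e_{1,2}=\tfrac1{\sqrt2}(\cos\beta,\pm i,\mp\sin\beta),
\]
so that $\bm b_1=-i\bm e_1$ and $\bm b_2=i\bm e_2$. Let $v^0=\cos\beta$ and $\bm v=(0,-i\sin\beta,1)$. Then
\[
\bm e_1\cdot\bm e_2=(v^0)^2,\quad \bm e_1\times\bm e_2=-iv^0\bm v,\quad
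e_{1i}e_{2j}+e_{2i}e_{1j}=(v^0)^2\delta_{ij}-v_iv_j ,
\]
which gives $t^{\mu\nu}=-2k_1k_2v^\mu v^\nu$. Contracting with \eqref{source},
\[
\tau_{\mu\nu}v^\mu v^\nu=-\tfrac12\,\bm u\cdot Q\bm u+\tfrac23\,(\bm v\times\bm q)\cdot S\bm u ,
\]
where
\begin{align*}
\bm u\equiv\omega\bm v-v^0\bm q&=-\sqrt2\,\sin\beta\,(k_1\bm e_1-k_2\bm e_2),\\
\bm v\times\bm q&=-i\sqrt2\,\sin\beta\,(k_1\bm e_1+k_2\bm e_2).
\end{align*}
Because $\omega^2-q^2=4k_1k_2\sin^2\beta$, the pole in \eqref{Mout0} cancels and
\begin{equation}
\begin{aligned}
\mathcal M_{\rm out}={}&-4\pi\,(k_1\bm e_1-k_2\bm e_2)\cdot Q\,(k_1\bm e_1-k_2\bm e_2)\\
&+\frac{16\pi i}{3}\left(k_1^2\,\bm e_1\cdot S\bm e_1-k_2^2\,\bm e_2\cdot S\bm e_2\right).
\end{aligned}
\label{Mout}
\end{equation}
This is bounded as $\beta\to0$. Photons traveling along with the GW receive no resonant enhancement from large distances.

\section{Co-production in the strong field near the neutron star}\label{near}

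In this section we set $M=1$, so that $R=1/C$, and write $\alpha=1-2/r$, $\Lambda=-\ln\alpha$ and $P=Q_{ij}n_in_j$. The static quadrupole perturbation of Schwarzschild is \cite{RW,Hartle}
\begin{equation}
\begin{aligned}
ds^2={}&-\alpha(1-HP)\,dt^2+\alpha^{-1}(1+HP)\,dr^2+r^2(1+KP)\,d\Omega^2\\
&+2h_0\,(\bm n\times S\bm n)\cdot d\bm n\,dt .
\end{aligned}
\label{metric}
\end{equation}
The vacuum equations are $(K-H)'=2H/\alpha r^2$, $(\alpha r^2H)'=2\alpha r^2(K-H)$ and $\alpha r^3h_0''=(6r-4)h_0$. Their decaying solutions are
\begin{equation}
H=\tfrac{45}{16}\hat H,\qquad K=\tfrac{45}{16}\hat K,\qquad h_0=-\tfrac54\,\alpha r^2\hat K',
\label{HK}
\end{equation}
where
\begin{equation}
\begin{aligned}
\hat H&=r(r-2)\Lambda-2(r-1)+\frac{4(r-1)}{3r(r-2)},\\
\hat K&=(r^2-2)\Lambda-2(r+1)+\frac4{3r}.
\end{aligned}
\end{equation}
At large $r$ these give $H\simeq K\simeq3/r^3$ and $h_0\simeq4/r^2$, which matches the static limit of the field of \eqref{source}.

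The displacement of the surface has even parity and is proportional to $P$. We write it as
\begin{equation}
\delta R=\xi P,\qquad \xi=\frac s2\,R(R-2)H(R).
\label{xi}
\end{equation}
A mountain is static in the rotating frame. If the outermost layer of the star is fluid, hydrostatic equilibrium makes the surface a level set of $g_{tt}$ in the slow rotation limit. This requires $\alpha'\xi=\alpha H$, that is $s=1$, whatever stresses support the quadrupole below. For other deformations the number $s$, which we take to be real, is supplied by the stellar model.

Near the star a photon mode reduces to the static field that tends to uniform values $\bm{\mathcal E},\bm{\mathcal B}$, those of the free wave at the origin. The electric field is
\begin{equation}
E_r=\frac{\psi}{r^2}\,\bm{\mathcal E}\cdot\bm n,\qquad
\bm E_\perp=\frac{\Pi}{2r\sqrt\alpha}\,\bm{\mathcal E}_\perp,\qquad
\psi'=\frac\Pi\alpha,\quad \Pi'=\frac{2\psi}{r^2},
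\label{dipole}
\end{equation}
and the magnetic field has the same form. The solution is a uniform field plus the Schwarzschild dipole \cite{GO},
\begin{equation}
\begin{aligned}
\psi&=r^2+\lambda w, & w&=r^2\Lambda-2r-2,\\
\Pi&=2(r-2)+\lambda p,\qquad & p&=\alpha w'=2(r-2)\Lambda-4+4/r .
\end{aligned}
\label{wp}
\end{equation}
These satisfy $w\Pi-p\psi=8$. The conductor requires $\Pi_E(R)=0$ and $\psi_B(R)=0$, so that at $r=R$
\begin{equation}
\lambda_E=-\frac{2(R-2)}p,\quad \psi_E=-\frac8p,\qquad
\lambda_B=-\frac{R^2}w,\quad \Pi_B=\frac8w .
\label{bc}
\end{equation}
We will show that the inner part of \eqref{dL} is a time-dependent polarizability,
\begin{equation}
\delta L_{\rm in}=4\pi Q_{ij}\left(\chi_E\,\mathcal E_i\mathcal E_j+\chi_B\,\mathcal B_i\mathcal B_j\right)+\frac{16\pi}3\,\chi_S\,S_{ij}\mathcal E_i\mathcal B_j .
\label{contact}
\end{equation}

For the mass quadrupole, \eqref{metric} gives
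\[
T^{\mu\nu}h_{\mu\nu}=P\left[K(E_r^2+B_r^2)+H(E_\perp^2+B_\perp^2)\right].
\]
The angular integrals are
\[
\oint P\,(\bm{\mathcal E}\cdot\bm n)^2d\Omega=-\oint P\,\mathcal E_\perp^2\,d\Omega=\frac{8\pi}{15}\,Q_{ij}\mathcal E_i\mathcal E_j .
\]
For either field we then have
\begin{equation}
\chi=\frac3{16}\int_R^\infty\left(\frac{\hat K\psi^2}{r^2}-\frac{\hat H\,\Pi^2}{4\alpha}\right)dr
+\frac\xi{15}\left[\frac{\psi^2}{r^2}-\frac{\Pi^2}{4\alpha}\right]_{r=R}.
\label{chiint}
\end{equation}

The integrand is cubic in $\Lambda$, but it has an elementary primitive. By \eqref{dipole}, it is the derivative of $W=a_1\psi^2+a_2\psi\Pi+a_3\Pi^2$ provided that
\begin{equation}
r^2a_1'+2a_2=\hat K,\qquad \frac{2a_1}\alpha+a_2'+\frac{4a_3}{r^2}=0,\qquad a_2+\alpha a_3'=-\frac{\hat H}4 .
\end{equation}
Substitution, using $\Lambda'=-2/[r(r-2)]$, shows that all three equations are solved by
\begin{equation}
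\begin{aligned}
a_1&=\alpha\Lambda-\frac{r-1}{3r^2},\\
a_2&=\frac{r^2-4}2\,\Lambda-r-\frac16+\frac1r,\\
a_3&=-\frac{r^2(r+2)}4\,\Lambda+\frac{r^2}2+\frac{2r}3+\frac5{12}+\frac1{3(r-2)} .
\end{aligned}
\label{a}
\end{equation}
The part of $W$ independent of $\lambda$ is $r^3(r-2)\Lambda-2r^3+2r^2+\frac43r+4$, which tends to $8/3$ at infinity. For the other parts we use
\[
a_1\simeq\frac5{3r},\quad a_2\simeq\frac56,\quad a_3\simeq-\frac{5r}6,\quad w\simeq\frac8{3r},\quad p\simeq-\frac8{3r^2},
\]
and find $W(\infty)=\frac83+20\lambda$. At the surface, \eqref{bc} gives $W=64a_1/p^2$ in the electric case and $W=64a_3/w^2$ in the magnetic case. Hence
\begin{align}
\chi_E&=\frac12-\frac{15(R-2)}{2p}-\frac{12a_1}{p^2}+s\,\frac{6\alpha\hat H}{p^2},\label{chiE}\\
\chi_B&=\frac12-\frac{15R^2}{4w}-\frac{12a_3}{w^2}-s\,\frac{3R^2\hat H}{2w^2},\label{chiB}
\end{align}
where every function is evaluated at $r=R=1/C$.

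The current quadrupole has no surface term. It couples to the Poynting vector,
\[
\tfrac12T^{\mu\nu}h_{\mu\nu}=\frac{h_0}{r\sqrt\alpha}\,(\bm n\times S\bm n)\cdot(\bm E\times\bm B)
=\frac{h_0}{r\sqrt\alpha}\,S\bm n\cdot(E_r\bm B_\perp-B_r\bm E_\perp).
\]
Using $\oint(\bm{\mathcal E}\cdot\bm n)(S\bm n\cdot\bm{\mathcal B}_\perp)\,d\Omega=\frac{4\pi}5S_{ij}\mathcal E_i\mathcal B_j$, its contribution to $\delta L_{\rm in}$ is
\[
\frac{2\pi}5\,S_{ij}\mathcal E_i\mathcal B_j\int_R^\infty\frac{h_0}{\alpha r^2}\left(\psi_E\Pi_B-\psi_B\Pi_E\right)dr .
\]
The Wronskian in parentheses is constant and equals $-64/[p(R)w(R)]$. By \eqref{HK} the remaining integral is $\frac54\hat K(R)$. This completes \eqref{contact}, with
\begin{equation}
\chi_S=-\frac{6\hat K}{p\,w}\bigg|_{r=R}.
\label{chiS}
\end{equation}

The weak gravity limit provides a check. As $C\to0$ the terms independent of $s$ tend to $1/2$, $-7/40$ and $9/10$ in $\chi_E$, $\chi_B$ and $\chi_S$, the values obtained by integrating the flat spacetime fields of a conducting sphere. The surface terms approach $9s/(10C)$ and $-9s/(40C)$. For a surface $r=R[1+\varepsilon P_2(\cos\theta)]$, the first of these changes the axial electric polarizability by the fraction $6\varepsilon/5$, which is the known result for a conducting spheroid \cite{LL}.

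\section{Co-production spectrum and luminosity}\label{spectrum}

We now add the two regions. Let $x=k_1/\omega$, $y=x(1-x)$ and $\chi_\pm=\chi_E\pm\chi_B$. The two-photon matrix element of $\mathcal E_i\mathcal E_j$ is $-k_1k_2(e_{1i}e_{2j}+e_{2i}e_{1j})$, and similarly for the other products in \eqref{contact}. Together with \eqref{Mout} this gives
\begin{equation}
\mathcal M=-4\pi\omega^2Q_{ij}Y^Q_{ij}+\frac{16\pi i}3\,\omega^2S_{ij}Y^S_{ij},
\end{equation}
where, with products of vectors understood as symmetric and trace-free,
\begin{equation}
\begin{aligned}
Y^Q_{+-}&=x^2\bm e_1\bm e_1+(1-x)^2\bm e_2\bm e_2+2(\chi_+-1)\,y\,\bm e_1\bm e_2,\\
Y^S_{+-}&=x^2\bm e_1\bm e_1-(1-x)^2\bm e_2\bm e_2,\\
Y^Q_{++}&=2\chi_-\,y\,\bm e_1\bm e_2^*,\qquad Y^S_{++}=2\chi_S\,y\,\bm e_1\bm e_2^* .
\end{aligned}
\label{Y}
\end{equation}
The subscripts label the helicities. The two remaining helicity states are mirror images of these. They double the rate and cancel the interference between $Q$ and $S$, which have opposite parity.

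Averaging over rigid rotations of the pair replaces $|Q_{ij}Y_{ij}|^2$ by $|Q|^2|Y|^2/5$. The remaining angular variable $\sigma=\sin^2\beta$ is uniformly distributed on $[0,1]$, and $\bm e_1^*\cdot\bm e_2=-\sigma$. The tensors $\bm e_a\bm e_a$ have unit norm. The other inner products and their averages over $\sigma$ are
\begin{gather*}
\langle\bm e_1\bm e_1,\bm e_2\bm e_2\rangle=\sigma^2\to\tfrac13,\qquad
\langle\bm e_a\bm e_a,\bm e_1\bm e_2\rangle=-\sigma\to-\tfrac12,\\
|\bm e_1\bm e_2|^2=\tfrac12(1+\sigma^2)-\tfrac13(1-\sigma)^2\to\tfrac59 .
\end{gather*}
The norm $|\bm e_1\bm e_2^*|^2$ follows from $\sigma\to1-\sigma$ and also averages to $5/9$. The average $\Phi$ of $|Y_{+-}|^2+|Y_{++}|^2$ is therefore
\begin{align}
\Phi_Q&=1-2(1+\chi_+)\,y+\tfrac49\left[2-\chi_++5\chi_+^2+5\chi_-^2\right]y^2,\label{PhiQ}\\
\Phi_S&=1-4y+\tfrac49\left[3+5\chi_S^2\right]y^2 .\label{PhiS}
\end{align}

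For the mass quadrupole, \eqref{rate} becomes $d\Gamma/dx=2\omega^7|Q|^2\,y\,\Phi_Q/5\pi$. For the current quadrupole $|Q|^2$ is replaced by $\frac{16}9|S|^2$, exactly as in \eqref{Lgw}. Each pair contains two photons, so in both cases the energy spectrum, with units restored, is
\begin{equation}
\frac{d\mathcal L_{em}}{dx}=\frac{2G\hbar\omega^2}{\pi c^5}\,\mathcal L_{gw}\;x^2(1-x)\,\Phi(x),\qquad 0<x<1 .
\label{spec}
\end{equation}
The integrals of $y$, $y^2$ and $y^3$ over $x$ are $1/6$, $1/30$ and $1/140$. Using the symmetry $x\to1-x$, we obtain \eqref{main} with $\mathcal F=630\int_0^1y\,\Phi\,dx$, that is
\begin{equation}
\mathcal F_Q=67-44\chi_++10\left(\chi_+^2+\chi_-^2\right),\qquad \mathcal F_S=27+10\chi_S^2 .
\label{F2}
\end{equation}
Completing the squares gives \eqref{F}. In particular $\mathcal F_Q\ge93/5$ and $\mathcal F_S\ge27$ for all values of the $\chi$. No polarizability of the form \eqref{contact} can cancel the emission.

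We can check the constants 67 and 27 independently. For a weak, transparent source, Eq.~(14) of \cite{GRT} gives the number of photon pairs as $1/(160\pi)$ times the integral of the squared Weyl tensor over timelike momenta, with measure $d^4q/(2\pi)^4$. By the linearized Einstein equations the corresponding rate is
\[
\Gamma=\frac{8\pi}5\int_{q<\omega}\frac{d^3q}{(2\pi)^3}\left(\tau_{\mu\nu}^*\tau^{\mu\nu}-\tfrac13|\tau^\mu{}_\mu|^2\right).
\]
For \eqref{source} the angular average of the integrand is
\[
\tfrac14|Q|^2\left(\omega^4-\tfrac23\omega^2q^2+\tfrac4{45}q^4\right)+|S|^2\left(\tfrac29\omega^2q^2-\tfrac2{45}q^4\right),
\]
so $\Gamma=\omega^7(67|Q|^2+48|S|^2)/(1575\pi)$. This agrees with \eqref{main} and \eqref{F2} when the $\chi$ vanish.

Table \ref{values} evaluates the closed forms over the range of NS compactness. For a mountain, the weak field value $\mathcal F_Q=67$ is too small by a factor between 3 and 13. The interior enters only through $C$ and $\mathcal L_{gw}$, so the relation holds for any equation of state. For a current quadrupole the efficiency is close to $0.018\,G\hbar\omega^2/c^5$ at all four values of $C$. The star also emits pairs of equal helicity, which are absent in the transparent weak field theory. For a mountain with $C=1/6$ they carry the fraction $10\chi_-^2/\mathcal F_Q\approx0.92$ of the power.

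\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cc}
$C$ & $\chi_E$ & $\chi_B$ & $\chi_S$ & $\mathcal F_Q$ & $\mathcal F_S$\\ \hline
$1/8$ & 6.785 & $-1.975$ & 0.901 & 854 & 35.1\\
$1/6$ & 4.979 & $-1.526$ & 0.902 & 457 & 35.1\\
$1/5$ & 4.074 & $-1.302$ & 0.903 & 311 & 35.1\\
$1/4$ & 3.165 & $-1.081$ & 0.905 & 199 & 35.2
\end{tabular}
\caption{Values of \eqref{chiE}, \eqref{chiB}, \eqref{chiS} and \eqref{F} for an equipotential surface, $s=1$.}\label{values}
\end{table}

\section{Neutron star co-production and the Voyager detections}\label{voyager}

We take the source of \cite{JPS}, with $\mathcal L_{gw}=10^{37}~{\rm W}$ at $f=1.5~{\rm kHz}$ for $0.1~{\rm s}$. We choose $s=1$ and $C=1/6$, which is $R=12.4~{\rm km}$ for $1.4M_\odot$. Since $G\hbar\omega^2/c^5=2.6\times10^{-79}$,
\begin{equation}
\mathcal L_{em}\approx\left(6\times10^{-43}~{\rm W}\right)\left(\frac{\mathcal F}{457}\right)\left(\frac f{1.5~{\rm kHz}}\right)^2\left(\frac{\mathcal L_{gw}}{10^{37}~{\rm W}}\right).
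\label{number}
\end{equation}
This is 65 orders of magnitude below the plane wave estimate. The minimum POE intensity adopted in \cite{JPS} is $10^{-15}~{\rm W\,m^{-2}}$. The luminosity \eqref{number} gives $2\times10^{-81}~{\rm W\,m^{-2}}$ at $150~{\rm pc}$, and only $3\times10^{-52}~{\rm W\,m^{-2}}$ when spread over a sphere the size of the star. Beaming cannot help, since the angular distribution is quadratic in the moments and so contains only harmonics with $\ell\le4$. No source distance reproduces the Voyager intensity.

The amplitude is linear in the moments, so the Fourier components of a burst contribute separately. The expected number of pairs is
\begin{equation}
N=\frac{G}{630\pi c^5}\int\mathcal F\,\omega\,\frac{dE_{gw}}{d\omega}\,d\omega ,
\end{equation}
which is $6\times10^{-14}$ for the glitch above. Suppose instead that a mountain radiates the entire spin energy of a star with moment of inertia $I$ and initial angular velocity $\Omega_0$. With $\omega=2\Omega$ and $dE_{gw}=I\Omega\,|d\Omega|$,
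\begin{equation}
N=\frac{\mathcal F_Q}{945\pi}\,\frac{GI\Omega_0^3}{c^5}\approx4\times10^{-5},
\end{equation}
for $I=10^{38}~{\rm kg\,m^2}$ and a spin of $750~{\rm Hz}$. Such a star is unlikely to co-produce one pair from the vacuum during its whole spin-down.

The frequencies also disagree with the POE. The spectrum \eqref{spec} is a continuum that ends at the GW frequency $f$, and the mean photon frequency is $f/2$. At order $n$ in the amplitude of a monochromatic source the background contains frequencies up to $nf$, which the two photons must share. A photon at $2f$ lies at the endpoint for $n=2$, and within the allowed band only for $n\ge3$. The expansion parameter is the fractional deformation, which by \eqref{Lgw} and \eqref{xi} is a few times $10^{-6}$ for this source. Moreover, photons below $1.5~{\rm kHz}$ cannot propagate where the electron density exceeds $0.03~{\rm cm^{-3}}$, and the density at Voyager is about $0.1~{\rm cm^{-3}}$ \cite{Ocker}.

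Ambient radiation stimulates the process \cite{BO}, multiplying the net pair rate by $1+n_1+n_2$, where $n_{1,2}$ are the photon occupation numbers. For an isotropic Rayleigh--Jeans bath of brightness temperature $T$ this factor is approximately $k_BT/(\hbar\omega y)$, and the power in the added pairs is
\begin{equation}
\mathcal L_{\rm stim}=\frac{G\omega k_BT}{\pi c^5}\,\mathcal L_{gw}\int_0^1\Phi\,dx .
\end{equation}
The integral is 3.5 for our source. Even $T=10^{12}~{\rm K}$ gives only $4\times10^{-23}~{\rm W}$.

\section{Discussion}

A NS that emits GW does produce photons from the vacuum. Equations \eqref{main} and \eqref{spec} give the luminosity and spectrum with no free normalization, and they replace the relation $F_{em}=2h^2F_{gw}$. The efficiency is independent of the strain and is set by $G\hbar\omega^2/c^5$. That scaling is implicit in the weak field work \cite{GRT,RT,BB}. The new results are the strong field coefficients \eqref{chiE}, \eqref{chiB} and \eqref{chiS}, their interference with the wave zone amplitude, and the resulting relations that depend on the star only through its compactness.

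The calculation is the leading term of an asymptotic expansion, with the remainder estimated by power counting. For the source in Section \ref{voyager}, $\omega R/c\approx0.4$ and $\Omega_0^2R^3/GM\approx0.2$, so the numerical coefficient in \eqref{number} may receive corrections of order unity. At first order in the perturbation these change only the dimensionless factor $\mathcal F$, and they are immaterial for the comparison with Voyager.

We have addressed the vacuum mechanism proposed in \cite{JPS}. Conversion of GW in a magnetized plasma \cite{MBD} is a classical process with a seed field, and \eqref{main} does not bound it. Any such alternative would have to contend with free-free absorption. The coefficient quoted by Lacki \cite{Lacki} gives an absorption length of a few hundred AU at $3~{\rm kHz}$, for an electron density of $0.07~{\rm cm^{-3}}$ at $7500~{\rm K}$. Vacuum co-production itself matches neither the intensity nor the frequency of the POE, and it gives no reason to expect a $1.5~{\rm kHz}$ GW signal in coincidence with them.

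\section*{Data availability}

No new data were generated. The numerical values are evaluations of the formulas given or cited in the text.

\end{document}
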